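\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pc}{{\triangledown}}
\newcommand{\ps}{{\vartriangle}}
\newcommand{\from}{\colon}
\newcommand{\sub}{\subseteq}
\newcommand{\iso}{\cong}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Pseudocompletion and pseudosaturation do not commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally convex space is stereotype if it is canonically isomorphic to its
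double dual, where duals carry the topology of uniform convergence on totally
bounded sets. Any locally convex space can be made stereotype by applying
Akbarov's operations of pseudocompletion and pseudosaturation, in either
order. We settle the question of whether the order matters. It does: the two
results can even have different cardinalities. We then determine all the
possible discrepancies. Up to adding an identity map, the canonical maps from
one result to the other are exactly the maps $\phi$ of stereotype spaces such
that neither $\phi$ nor its dual has image in a proper pseudocomplete
subspace. We also give conditions under which the operations commute, and
obtain a characterization of quasi-reflexive Banach spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether a topological vector space is isomorphic to its double dual depends
on how duals are topologized. With the norm topology, many Banach spaces fail
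the test. With the topology of uniform convergence on totally bounded sets,
all of them pass.

Let $X$ be a locally convex space, and write $X^\star$ for its dual with the
second of these topologies. Then $X$ is called \emph{stereotype} if
evaluation is an isomorphism $X \to X^{\star\star}$ of topological vector
spaces. Akbarov~\cite{AkbaPD,AkbaSSA} showed that this condition splits into
two. The first, \emph{pseudocompleteness}, asks that $X$ have enough points.
The second, \emph{pseudosaturation}, asks that it have enough neighbourhoods
of zero.

Each can be imposed in a universal way. Adding points gives the
pseudocompletion $X \to X^\pc$, and refining the topology gives the
pseudosaturation $X^\ps \to X$. Neither operation destroys the property
achieved by the other. So $X$ gives rise to two stereotype spaces,
$X^{\ps\pc}$ and $X^{\pc\ps}$, and the universal properties provide a
\emph{comparison map}
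\[
\theta_X \from X^{\ps\pc} \to X^{\pc\ps}.
\]
Akbarov's theory left open whether these two spaces always coincide, that is,
whether one can speak without ambiguity of the stereotype space associated
with $X$.

We show that they do not, and find out how different they can be. Call a
subspace of a stereotype space \emph{pseudodense} if it lies in no proper
pseudocomplete subspace, and call a map $\phi$ \emph{bidense} if both $\phi$
and $\phi^\star$ have pseudodense image. Our main result is the following.

\begin{quote}
\emph{A map $\phi$ of stereotype spaces is bidense if and only if there are a
locally convex space $X$ and a stereotype space $W$ such that
$\theta_X \iso \phi \oplus 1_W$.}
\end{quote}

Bidense maps are plentiful. For instance, every injective operator with dense
range between Banach spaces is bidense.

\paragraph*{Content of the paper}
Section~\ref{sec:ste} recalls the definitions and lists the known results
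that we use. In Section~\ref{sec:comparison}, we construct the comparison map
and prove that it is bidense. Section~\ref{sec:ample} gives a method for
computing pseudosaturations, along with sufficient conditions for $\theta_X$
to be an isomorphism. The main theorem is Theorem~\ref{thm:main}.

Section~\ref{sec:examples} applies it. The spaces $X^{\ps\pc}$ and
$X^{\pc\ps}$ can have different cardinalities (Example~\ref{eg:card}). They
can have the same points and the same continuous functionals but different
topologies (Example~\ref{eg:bij}). And they can be the duals of any two
separable Banach spaces containing $c_0$, with $X$ of countable dimension
(Example~\ref{eg:banach}). In Section~\ref{sec:banach}, we show that a Banach
space $F$ is quasi-reflexive if and only if $\theta_X$ is an isomorphism for
all $X$ with $X^{\pc\ps} \iso F^\star$.

\paragraph*{Relationship to earlier work}
That Banach spaces are stereotype was proved by Smith~\cite{Smit}, and the
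duals of Fr\'echet spaces were studied by Brauner~\cite{Brau}. The general
theory, including both operations, is due to Akbarov. It follows from his
results that $\theta_X$ is an isomorphism when $X$ is already pseudocomplete
or pseudosaturated. We know of no earlier example in which it is not.

Our method descends from the theory of weak$^*$ derived sets, begun by
Mazurkiewicz~\cite{Mazu} and Banach~\cite{Bana}. In particular, the device of
perturbing vectors by a weak$^*$ null family of unit vectors of $\ell^1$ goes
back to Mazurkiewicz's example. Davis and Lindenstrauss~\cite{DaLi}
determined which Banach spaces have a total non-norming subspace in their
dual, and Ostrovskii~\cite{Ostr} studied the completions defined by such
subspaces. Section~\ref{sec:banach} shows that these completions are special
cases of the comparison map. Theorem~\ref{thm:main} applies to arbitrary
stereotype spaces, and its proof does not depend on those papers.

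\paragraph*{Conventions}
A \demph{space} is a Hausdorff locally convex space over $\C$, and a
\demph{map} of spaces is a continuous linear map. Subspaces need not be
closed. A \demph{disc} is an absolutely convex set. We write $X'$ for the
continuous dual of $X$ and $B^\circ$ for the polar of $B$, and we identify
the dual of a space with the dual of any dense subspace. Superscripts are
read from left to right, so $X^{\ps\pc} = (X^\ps)^\pc$. For the bipolar,
Mackey--Arens and Krein--\v{S}mulian theorems, and for the basic properties
of locally convex direct sums, see K\"othe~\cite{Koth}.

\section{Stereotype spaces}
\label{sec:ste}

A space is \demph{pseudocomplete} if its closed totally bounded subsets are
compact. A subset $B$ of a space is \demph{capacious} if every totally
bounded set is covered by finitely many translates of $B$. Every
neighbourhood of zero is capacious. The space is \demph{pseudosaturated} if,
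conversely, every closed capacious disc is a neighbourhood of zero.

We use the following results from Sections~1--4 of~\cite{AkbaPD}; see
also~\cite{AkbaSSA}.

\begin{thm}[Akbarov]
\label{thm:akb}
Let $X$ be a space.
\begin{enumerate}
\item
$X$ is stereotype if and only if it is pseudocomplete and pseudosaturated.

\item
\label{akb:pc}
The completion of $X$ has a smallest pseudocomplete subspace $X^\pc$
containing $X$. Every map from $X$ to a pseudocomplete space extends uniquely
to $X^\pc$.

\item
\label{akb:ps}
There is a coarsest pseudosaturated topology on $X$ finer than the given one,
defining a space $X^\ps$. Every map from a pseudosaturated space to $X$ is
continuous into $X^\ps$. The spaces $X$ and $X^\ps$ have the same totally
bounded sets and induce the same topologies on them.

\item
\label{akb:pres}
If $X$ is pseudosaturated then so is $X^\pc$. If $X$ is pseudocomplete then
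so is $X^\ps$.

\item
Banach spaces are stereotype. The class of stereotype spaces is closed under
$X \mapsto X^\star$ and under locally convex direct sums.
\end{enumerate}
\end{thm}

We also need a standard form of Ascoli's theorem, often attributed to
Grothendieck. For $S \sub X$ and $T \sub X'$, put
\[
p_T(x) = \sup_{f \in T} |f(x)|,
\qquad
p_S(f) = \sup_{x \in S} |f(x)|.
\]

\begin{lemma}
\label{lemma:ascoli}
Suppose that $p_T$ is finite on $X$. If $S$ is totally bounded for $p_T$ then
$T$ is totally bounded for $p_S$.
\end{lemma}

\begin{proof}
Let $\varepsilon > 0$, and choose an $\varepsilon$-net $x_1, \ldots, x_n$ in
$S$. The vectors $(f(x_1), \ldots, f(x_n))$ with $f \in T$ form a bounded
subset of $\C^n$, so finitely many elements of $T$ give an $\varepsilon$-net
for it in the supremum norm. These elements form a $3\varepsilon$-net in $T$
for $p_S$.
\end{proof}

In particular, equicontinuous sets are totally bounded in $X^\star$. When $X$
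is stereotype, continuity of $X \to X^{\star\star}$ gives the converse:
\begin{equation}
\label{eq:equi}
T \text{ is totally bounded in } X^\star
\iff
T \text{ is equicontinuous on } X.
\end{equation}

\begin{example}
\label{eg:smith}
Let $F$ be a Banach space. The totally bounded subsets of $F^\star$ are the
norm-bounded ones, and on them, the topology of $F^\star$ is the weak$^*$
topology. Thus, the unit ball of $F^\star$ is compact. For instance, for any
set $I$, the space $c_0(I)^\star$ is $\ell^1(I)$, with a topology that on the
unit ball is coordinatewise convergence.
\end{example}

\section{The comparison map}
\label{sec:comparison}

Let $X$ be a space. By Theorem~\ref{thm:akb}, both $X^{\ps\pc}$ and
$X^{\pc\ps}$ are stereotype. The composite $X^\ps \to X \to X^\pc$ extends to
a map $X^{\ps\pc} \to X^\pc$. Since its domain is pseudosaturated, it is
continuous as a map
\[
\theta_X \from X^{\ps\pc} \to X^{\pc\ps}.
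\]
This is the \demph{comparison map}. It is the unique map between these spaces
that restricts to the identity on $X$. Although it will turn out not to be an
isomorphism in general, it has strong density properties, which we now
describe.

\begin{defn}
Let $Z$ be a pseudocomplete space. A subspace $P$ of $Z$ is
\demph{pseudoclosed} if it contains the closure in $Z$ of each of its totally
bounded subsets, or equivalently if $P$ is pseudocomplete. A subspace $L$ of
$Z$ is \demph{pseudodense} if the only pseudoclosed subspace containing it
is~$Z$.
\end{defn}

Closed subspaces are pseudoclosed, so pseudodense subspaces are dense. Hence
if $L$ is pseudodense in $Z$ then $Z$ lies in the completion of $L$, and
$L^\pc = Z$.

\begin{lemma}
\label{lemma:pd}
Let $Y$, $Z$ and $W$ be pseudocomplete spaces.
\begin{enumerate}
\item
\label{pd:inv}
The preimage of a pseudoclosed subspace under a map $Y \to Z$ is
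pseudoclosed.

\item
\label{pd:sum}
If $L$ is pseudodense in $Z$ then $L \oplus W$ is pseudodense in
$Z \oplus W$.

\item
\label{pd:ps}
A totally bounded set has the same closure in $Z$ as in $Z^\ps$. Hence $Z$
and $Z^\ps$ have the same pseudodense subspaces.

\item
\label{pd:ban}
If $Z = F$ or $Z = F^\star$ for a Banach space $F$, then every dense subspace
of $Z$ is pseudodense.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(\ref{pd:inv}) holds because maps preserve total boundedness, and
part~(\ref{pd:sum}) follows by applying it to the inclusion
$Z \to Z \oplus W$. For~(\ref{pd:ps}), the closure in $Z$ of a totally
bounded set is closed in $Z^\ps$ and totally bounded, so the two topologies
agree on it. For~(\ref{pd:ban}), it is enough to show that pseudoclosed
subspaces are closed. In $F$, this holds because convergent sequences are
totally bounded. In $F^\star$, a pseudoclosed subspace meets the unit ball in
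a weak$^*$ closed set, so it is weak$^*$ closed by the Krein--\v{S}mulian
theorem.
\end{proof}

\begin{defn}
A map $\phi \from Y \to Z$ of stereotype spaces is \demph{bidense} if
$\phi(Y)$ is pseudodense in $Z$ and $\phi^\star(Z^\star)$ is pseudodense in
$Y^\star$.
\end{defn}

The dual of a bidense map is bidense. A bidense map is injective, since its
dual has dense image.

\begin{example}
\label{eg:bidense}
Let $j \from F \to G$ be an injective map of Banach spaces with dense image.
The continuous functionals on $F^\star$ are the elements of $F$, so
injectivity of $j$ implies that $j^\star$ has dense image. By
Lemma~\ref{lemma:pd}(\ref{pd:ban}), both $j$ and $j^\star$ are bidense.
\end{example}

\begin{propn}
\label{propn:nec}
For every space $X$, the comparison map $\theta_X$ is bidense.
\end{propn}

\begin{proof}
The image of $\theta_X$ contains $X$, which is pseudodense in $X^\pc$ by
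definition, and therefore in $X^{\pc\ps}$ by
Lemma~\ref{lemma:pd}(\ref{pd:ps}).

Now put $Y = X^{\ps\pc}$, so that $X' \sub (X^\ps)' = Y'$. Each element of
$X'$ extends to $X^\pc$ and is then continuous on $X^{\pc\ps}$. So the image
of $\theta_X^\star$ contains $X'$. Let $P$ be a pseudoclosed subspace of
$Y^\star$ containing $X'$. We must prove that $P = Y'$.

Let $\tau$ be the topology on the vector space $X$ of uniform convergence on
those subsets of $P$ that are totally bounded in $Y^\star$.
By~\eqref{eq:equi}, these are the subsets of $P$ that are equicontinuous on
$Y$, and they include the equicontinuous subsets of $X'$. Hence $\tau$ lies
between the topologies of $X$ and $X^\ps$, and all three have the same
totally bounded sets.

The closed absolutely convex hull in $Y^\star$ of a totally bounded subset of
$P$ is compact and contained in $P$. In particular, it is
$\sigma(P, X)$-compact. So by the Mackey--Arens theorem, the dual of
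$(X, \tau)$ is $P$.

We claim that $\tau$ is pseudosaturated. Let $B$ be a closed capacious disc
in $(X, \tau)$. Then $B$ is closed and capacious in $X^\ps$, so it is a
neighbourhood of zero there. Its polar $B^\circ \sub Y'$ is therefore
equicontinuous on $Y$. By the bipolar theorem for the pair $(X, P)$, the disc
$B$ is the polar of $B^\circ \cap P$. Hence $B$ is a $\tau$-neighbourhood of
zero, proving the claim.

By the minimality in Theorem~\ref{thm:akb}(\ref{akb:ps}), $\tau$ is the
topology of $X^\ps$. Taking duals gives $P = Y'$.
\end{proof}

\section{Ample subspaces}
\label{sec:ample}

The definition of $X^\ps$ gives little help in calculating it. In this
section, we show how to recognize it when $X$ is given as a sufficiently
large subspace of a stereotype space.

\begin{defn}
A subspace $L$ of a pseudocomplete space $V$ is \demph{ample} if every
totally bounded subset of $V$ lies in the closure of a totally bounded subset
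of $L$.
\end{defn}

An ample subspace is plainly pseudodense.

\begin{example}
\label{eg:ample-metr}
A dense subspace $L$ of a Fr\'echet space $V$ is ample. Indeed, fix a
translation-invariant metric, and let $S \sub V$ be totally bounded. For each
$n \geq 1$, choose a finite set $A_n \sub L$ such that $A_n$ and $S$ each lie
within $1/n$ of the other. Then $\bigcup_n A_n$ is totally bounded and its
closure contains $S$.
\end{example}

\begin{example}
\label{eg:ample-norming}
Let $F$ be a Banach space and $M$ a subspace of $F'$. For $x \in F$, put
\[
\|x\|_M = \sup \{ |m(x)| : m \in M,\ \|m\| \leq 1 \}.
\]
Recall that $M$ is \demph{total} if $\|\cdot\|_M$ is a norm, and
\demph{norming} if it is equivalent to the norm of $F$. By the bipolar
theorem, $M$ is norming just when the weak$^*$ closure of its unit ball
contains a positive multiple of the unit ball of $F'$. So in $F^\star$, the
dense subspaces are the total ones and the ample subspaces are the norming
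ones.
\end{example}

\begin{lemma}
\label{lemma:ample}
An ample subspace of a stereotype space is pseudosaturated.
\end{lemma}

\begin{proof}
Let $L$ be ample in a stereotype space $V$, and let $B$ be a closed capacious
disc in $L$. Then $B$ is absorbing: for $x \in L$, finitely many translates
of $B$ cover the segment $[0, 1]x$, so $(\lambda - \mu)x \in 2B$ for some
$\lambda \neq \mu$. Put $T = B^\circ \sub V'$. By the bipolar theorem, the
gauge of $B$ is the seminorm $p_T$ on $L$.

Let $S \sub L$ be totally bounded. For each $\varepsilon > 0$, finitely many
translates of $B$ cover $\varepsilon^{-1} S$, so $S$ is totally bounded for
$p_T$. By Lemma~\ref{lemma:ascoli}, $T$ is totally bounded for $p_S$. Since
$L$ is ample, the seminorms $p_S$ form a directed family defining the
topology of $V^\star$. Hence $T$ is totally bounded in $V^\star$, and so
equicontinuous by~\eqref{eq:equi}. Its polar $B$ in $L$ is therefore a
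neighbourhood of zero.
\end{proof}

This gives our positive result.

\begin{propn}
\label{propn:commute}
Let $X$ be a space. Then $\theta_X$ is an isomorphism if and only if the
topology that $X$ inherits from $X^{\pc\ps}$ is pseudosaturated. This holds
if $X$ is ample in $X^{\pc\ps}$ (or equivalently in $X^\pc$), and in
particular if $X^{\pc\ps}$ is a Fr\'echet space.
\end{propn}

\begin{proof}
Write $X_0$ for $X$ with the topology inherited from $X^{\pc\ps}$. Continuity
of $\theta_X$ shows that this topology lies between those of $X$ and $X^\ps$.
So $X_0$ is pseudosaturated if and only if $X_0 = X^\ps$. That equality
certainly holds if $\theta_X$ is an isomorphism. Conversely, it implies that
$X^{\ps\pc} = X_0^\pc = X^{\pc\ps}$, as $X_0$ is pseudodense in
$X^{\pc\ps}$. The last sentence follows from Lemma~\ref{lemma:ample},
Lemma~\ref{lemma:pd}(\ref{pd:ps}) and Example~\ref{eg:ample-metr}.
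\end{proof}

All of our negative results will come from the next proposition. It allows us
to weaken the topology of an ample subspace in such a way that
pseudosaturation restores it.

\begin{propn}
\label{propn:recog}
Let $X_0$ be an ample subspace of a stereotype space $V$. Let $X$ be the same
vector space with a coarser Hausdorff locally convex topology. Suppose that:
\begin{enumerate}
\item
\label{recog:tb}
every totally bounded subset of $X$ is totally bounded in $X_0$;

\item
\label{recog:pd}
$X'$ is pseudodense in $V^\star$.
\end{enumerate}
Then $X^\ps = X_0$ and $X^{\ps\pc} = V$.
\end{propn}

\begin{proof}
By Lemma~\ref{lemma:ample}, $X_0$ is pseudosaturated, so the topology of
$X^\ps$ lies between those of $X$ and $X_0$. Put $P = (X^\ps)'$. Then
$X' \sub P \sub V'$.

Let $T \sub P$ be totally bounded in $V^\star$, and let $B$ be its polar in
$X$. Since $T \sub P$, the disc $B$ is closed in $X^\ps$. By~\eqref{eq:equi},
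$B$ is a neighbourhood of zero in $X_0$, so by~(\ref{recog:tb}), it is
capacious in $X^\ps$. Hence $B$ is a neighbourhood of zero in $X^\ps$.

Every functional in the closure of $T$ in $V^\star$ is bounded by $1$ on $B$,
and therefore belongs to $P$. Thus, $P$ is pseudoclosed in $V^\star$,
and~(\ref{recog:pd}) gives $P = V'$. The previous paragraph now applies to
\emph{every} totally bounded subset $T$ of $V^\star$. The polars of these
sets form a base of neighbourhoods of zero in $X_0$, so $X^\ps = X_0$.
Finally, $X_0^\pc = V$ since $X_0$ is pseudodense in $V$.
\end{proof}

\section{Characterization of the comparison maps}
\label{sec:main}

We now prove that, up to adding an identity map, bidensity is the only
constraint on $\theta_X$.

Given a bidense map $\phi \from Y \to Z$, one might first try taking $X$ to
be $Y$ with the topology induced from $Z$. The difficulty is that this can
create new totally bounded sets, which pseudosaturation will never remove. We
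prevent this by attaching to each vector a second coordinate, which records
how it was assembled from the compact subsets of $Y$. Bounding the second
coordinate confines the first to a compact subset of $Y$. On the other hand,
the second coordinate can be made to tend to zero, so that pseudocompletion
recovers the whole of~$Y$.

Let $Y$ be a stereotype space, and make the following choices.
\begin{itemize}
\item
Choose a set $\mathcal{K}$ of nonempty compact discs in $Y$ such that every
totally bounded subset of $Y$ lies in a multiple of some
$K \in \mathcal{K}$. Since $Y$ is pseudocomplete, the set of all nonempty
compact discs will do.

\item
For each $K \in \mathcal{K}$, choose a family $(y_i)_{i \in I_K}$ of points
of $K$ such that every nonempty relatively open subset of $K$ contains $y_i$
for infinitely many $i$. We can always take $I_K = K \times \N$, and if $K$
is separable then we can take $I_K$ to be countably infinite.
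\end{itemize}
Let $I$ be the disjoint union of the sets $I_K$, and put
\begin{equation}
\label{eq:W}
W = \bigoplus_{K \in \mathcal{K}} c_0(I_K)^\star.
\end{equation}
This is a stereotype space. Write $B_K \sub W$ for the unit ball of the
summand $c_0(I_K)^\star = \ell^1(I_K)$, and $e_i$ ($i \in I$) for the
standard unit vectors. Then $B_K$ is compact, and is the closed absolutely
convex hull of $\{e_i : i \in I_K\}$. Every bounded subset of a direct sum
lies in a finite subsum, so by Example~\ref{eg:smith}, every totally bounded
subset of $W$ lies in a set of the form
\begin{equation}
\label{eq:Wbdd}
r(B_{K_1} + \cdots + B_{K_n})
\end{equation}
with $r > 0$ and $K_1, \ldots, K_n \in \mathcal{K}$ distinct. Finally, define
\[
X_0 = \operatorname{span} \{ (y_i, e_i) : i \in I \} \sub Y \oplus W,
\]
with the subspace topology. The projection $X_0 \to W$ is injective.

\begin{lemma}
\label{lemma:graph}
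With this notation:
\begin{enumerate}
\item
\label{graph:tb}
a subset of $X_0$ is totally bounded if its projection to $W$ is totally
bounded;

\item
\label{graph:ample}
$X_0$ is ample in $Y \oplus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(\ref{graph:tb}), an element of $X_0$ has the form
$(\sum a_i y_i, \sum a_i e_i)$. If its second coordinate lies
in~\eqref{eq:Wbdd} then its first lies in $r(K_1 + \cdots + K_n)$, since the
sets $K_j$ are discs. Both of these sets are compact, and hence so is their
product.

For~(\ref{graph:ample}), let $K \in \mathcal{K}$. Let $S_K \sub X_0$ be the
absolutely convex hull of $\{(y_i, e_i) : i \in I_K\}$, and let $C_K$ be its
closure in $Y \oplus W$. The set $S_K$ is totally bounded, being contained in
$K \times B_K$.

Let $y \in K$. For each neighbourhood $N$ of $y$ and each finite
$J \sub I_K$, choose $i(N, J) \in I_K \setminus J$ such that
$y_{i(N, J)} \in N$. As $N$ decreases and $J$ increases, $y_{i(N, J)}$
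converges to $y$. Also, $e_{i(N, J)}$ converges coordinatewise to $0$ within
$B_K$, and therefore converges to $0$ in $W$. Hence $(y, 0) \in C_K$.

It follows that $(0, e_i) = (y_i, e_i) - (y_i, 0) \in 2C_K$ for all
$i \in I_K$. Since $C_K$ is a closed disc, $\{0\} \times B_K \sub 2C_K$,
giving
\[
K \times B_K \sub 3C_K.
\]
Every totally bounded subset of $Y \oplus W$ lies in
$r \sum_{j = 1}^n (K_j \times B_{K_j})$ for some $r > 0$ and
$K_1, \ldots, K_n \in \mathcal{K}$. It therefore lies in the closure of the
totally bounded subset $3r \sum_{j = 1}^n S_{K_j}$ of $X_0$.
\end{proof}

Two maps are \demph{isomorphic} if they become equal after composing with
isomorphisms of their domains and codomains.

\begin{thm}
\label{thm:main}
Let $\phi \from Y \to Z$ be a map of stereotype spaces. Then $\phi$ is
bidense if and only if there exist a space $X$ and a stereotype space $W$
such that $\theta_X$ is isomorphic to
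\[
\phi \oplus 1_W \from Y \oplus W \to Z \oplus W.
\]
In that case, $W$ can be taken to be any space of the form~\eqref{eq:W}, and
$X$ to have algebraic dimension $|I|$.
\end{thm}

\begin{proof}
Suppose that $\theta_X \iso \phi \oplus 1_W$. By
Proposition~\ref{propn:nec}, $\phi \oplus 1_W$ is bidense. If $P$ is a
pseudoclosed subspace of $Z$ containing $\phi(Y)$ then $P \oplus W$ is a
pseudoclosed subspace of $Z \oplus W$ containing the image of
$\phi \oplus 1_W$, so $P = Z$. The same argument applies to
$(\phi \oplus 1_W)^\star = \phi^\star \oplus 1_{W^\star}$. Hence $\phi$ is
bidense.

Conversely, suppose that $\phi$ is bidense. Define $W$ and $X_0$ as above,
and put $\psi = \phi \oplus 1_W$, which is injective. Let $X$ be the vector
space $X_0$ with the topology induced from $Z \oplus W$ by $\psi$.

First we compute $X^{\ps\pc}$, by applying Proposition~\ref{propn:recog} with
$V = Y \oplus W$. The subspace $X_0$ is ample by
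Lemma~\ref{lemma:graph}(\ref{graph:ample}). The projection $X \to W$ is
continuous, so by Lemma~\ref{lemma:graph}(\ref{graph:tb}), every totally
bounded subset of $X$ is totally bounded in $X_0$. The dual $X'$ contains
$\phi^\star(Z^\star) \oplus W^\star$, which is pseudodense in
$V^\star = Y^\star \oplus W^\star$ by Lemma~\ref{lemma:pd}(\ref{pd:sum}).
Hence
\[
X^\ps = X_0,
\qquad
X^{\ps\pc} = Y \oplus W.
\]

Next we compute $X^{\pc\ps}$. By definition, $\psi$ identifies $X$ with the
subspace $\psi(X_0)$ of $Z \oplus W$. Let $P$ be a pseudoclosed subspace of
$Z \oplus W$ containing $\psi(X_0)$. By Lemma~\ref{lemma:pd}(\ref{pd:inv}),
$\psi^{-1}(P)$ is a pseudoclosed subspace of $Y \oplus W$. It contains the
ample subspace $X_0$, so it is the whole of $Y \oplus W$. Thus, $P$ contains
$\phi(Y) \oplus W$, and Lemma~\ref{lemma:pd}(\ref{pd:sum}) gives
$P = Z \oplus W$. This shows that $X^\pc = Z \oplus W$. That space is already
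pseudosaturated, so
\[
X^{\pc\ps} = Z \oplus W.
\]

Under these identifications, $\theta_X$ and $\psi$ agree on the dense
subspace $X_0$ of $Y \oplus W$, and are therefore equal.
\end{proof}

\begin{remark}
The summand $W$ cannot be omitted. The inclusion $\ell^1 \to \ell^2$ is
bidense by Example~\ref{eg:bidense}, but by
Proposition~\ref{propn:commute}, a comparison map whose codomain is a Banach
space must be an isomorphism.
\end{remark}

\section{Examples of non-commutation}
\label{sec:examples}

By Theorem~\ref{thm:main}, any bidense map that is not an isomorphism yields
a space whose comparison map is not an isomorphism. Our first example rules
out any other isomorphism between $X^{\ps\pc}$ and $X^{\pc\ps}$ too.

\begin{example}
\label{eg:card}
Let $Y = \bigoplus_{t \in \R} \C$. Its totally bounded subsets are
finite-dimensional, so $Z = Y^\star$ is $\prod_{t \in \R} \C$ with the
product topology. Let $\phi \from Y \to Z$ be the inclusion. Each $z \in Z$
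lies in the closure of the set of its restrictions to finite subsets of $\R$
(extended by zero), and that set is totally bounded in $Z$. So $\phi(Y)$ is
pseudodense. Under the identification $Z^\star \iso Y$, we have
$\phi^\star = \phi$. Hence $\phi$ is bidense.

Let $\mathcal{K}$ consist of the unit polydiscs in the finite subsums of $Y$,
and take each $I_K$ to be countable. Writing $\mathfrak{c}$ for the
cardinality of the continuum, $Y$ and $W$ are each a direct sum of
$\mathfrak{c}$ spaces of cardinality $\mathfrak{c}$. The space $X$ of
Theorem~\ref{thm:main} therefore satisfies
\[
|X^{\ps\pc}| = |Y \oplus W| = \mathfrak{c},
\qquad
|X^{\pc\ps}| = |Z \oplus W| = 2^{\mathfrak{c}}.
\]
\end{example}

\begin{cor}
There is a locally convex space $X$ such that $X^{\ps\pc}$ and $X^{\pc\ps}$
are not isomorphic, even as sets.
\qed
\end{cor}

At the other extreme, the difference can lie in the topology alone.

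\begin{example}
\label{eg:bij}
Let $Y = \ell^2$ and $Z = (\ell^2)^\star$, and let $\phi \from Y \to Z$ be
the map defined by the bilinear form $\sum_n x_n y_n$. Then $\phi$ is
bijective, and again $\phi^\star = \phi$, so $\phi$ is bidense. It is not an
isomorphism, since the unit ball is compact in $Z$ but not in $Y$. We obtain
a space $X$ such that $\theta_X$ and $\theta_X^\star$ are both bijective but
$\theta_X$ is not an isomorphism.
\end{example}

Nor does $X$ have to be large.

\begin{example}
\label{eg:banach}
Let $F$ and $G$ be infinite-dimensional separable Banach spaces. Choose
Markushevich bases $(u_n, u'_n)$ of $F$ and $(v_n, v'_n)$ of $G$, that is,
biorthogonal sequences whose vectors have dense span and whose functionals
separate points (Section~1.f of~\cite{LiTz}). For $\varepsilon_n > 0$ tending
to zero fast enough,
\[
j(x) = \sum_n \varepsilon_n u'_n(x) v_n
\]
defines an injective map $j \from F \to G$ with dense image. By
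Example~\ref{eg:bidense}, $j^\star \from G^\star \to F^\star$ is bidense.

Let $\mathcal{K}$ consist of just the unit ball of $G^\star$. This is compact
and metrizable, so we can take $I$ to be countably infinite and
$W = c_0^\star$. Theorem~\ref{thm:main} gives a space $X$ of countable
algebraic dimension such that
\[
X^{\ps\pc} \iso (G \oplus c_0)^\star,
\qquad
X^{\pc\ps} \iso (F \oplus c_0)^\star.
\]
If $F$ and $G$ contain copies of $c_0$, then those copies are complemented by
Sobczyk's theorem (Section~2.f of~\cite{LiTz}). In that case,
$X^{\ps\pc} \iso G^\star$ and $X^{\pc\ps} \iso F^\star$.
\end{example}

\section{Duals of Banach spaces}
\label{sec:banach}

In Example~\ref{eg:banach}, the summand $c_0$ came from our construction.
Here we determine exactly which Banach spaces $F$ admit a non-invertible
comparison map with codomain $F^\star$.

\begin{propn}
\label{propn:total}
Let $F$ be a Banach space and $M$ a total subspace of $F'$, with the topology
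inherited from $F^\star$. Let $G$ be the completion of $(F, \|\cdot\|_M)$,
and $j \from F \to G$ the canonical map. Then $\theta_M$ is isomorphic to
$j^\star \from G^\star \to F^\star$. In particular, $\theta_M$ is an
isomorphism if and only if $M$ is norming.
\end{propn}

\begin{proof}
By Lemma~\ref{lemma:pd}(\ref{pd:ban}), $M$ is pseudodense in the stereotype
space $F^\star$. Hence $M^{\pc\ps} = M^\pc = F^\star$.

For $m \in M$ and $x \in F$, we have $|m(x)| \leq \|m\| \|x\|_M$ and
$\|x\|_M \leq \|x\|$. So each $m \in M$ extends to a functional on $G$ of the
same norm. Write $M_0$ for the resulting copy of $M$ in $G^\star$, with the
subspace topology. It is norming by definition of $G$, hence ample by
Example~\ref{eg:ample-norming}.

The map $j^\star$ restricts to the identity $M_0 \to M$, so the topology of
$M$ is coarser than that of $M_0$. In both, the totally bounded sets are the
norm-bounded ones. Moreover, $M' = j(F)$ is dense, and so pseudodense, in
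$G^{\star\star} = G$. Proposition~\ref{propn:recog} now gives
$M^{\ps\pc} = G^\star$. The maps $\theta_M$ and $j^\star$ agree on $M_0$, so
they are equal. Finally, $j^\star$ is an isomorphism just when $j$ is, that
is, when $M$ is norming.
\end{proof}

A Banach space is \demph{quasi-reflexive} if it has finite codimension in its
second dual, in the usual Banach space sense. A Banach space $F$ is
quasi-reflexive if and only if every total subspace of $F'$ is norming. The
forward implication is due to Petunin~\cite{Petu} and the converse to Davis
and Lindenstrauss~\cite{DaLi}. It makes no difference here whether subspaces
are required to be norm-closed, as $\|\cdot\|_M$ depends only on the norm
closure of $M$.

\begin{thm}
For a Banach space $F$, the following are equivalent:
\begin{enumerate}
\item
\label{qr:theta}
$\theta_X$ is an isomorphism for every space $X$ such that
$X^{\pc\ps} \iso F^\star$;

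\item
\label{qr:qr}
$F$ is quasi-reflexive.
\end{enumerate}
\end{thm}

\begin{proof}
If~(\ref{qr:theta}) holds then by Proposition~\ref{propn:total}, every total
subspace of $F'$ is norming, so $F$ is quasi-reflexive.

Assume~(\ref{qr:qr}), and let $X$ be a space with
$X^{\pc\ps} \iso F^\star$. The isomorphism carries $X$ onto a dense subspace
of $F^\star$. That subspace is total, hence norming, hence ample. So
$\theta_X$ is an isomorphism by Proposition~\ref{propn:commute}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AkbaPD}
S.~S. Akbarov.
Pontryagin duality in the theory of topological vector spaces and in
topological algebra.
\emph{Journal of Mathematical Sciences}, 113:179--349, 2003.

\bibitem{AkbaSSA}
S.~S. Akbarov.
\emph{Stereotype Spaces and Algebras}.
De Gruyter, Berlin, 2022.

\bibitem{Bana}
S.~Banach.
\emph{Th\'eorie des op\'erations lin\'eaires}.
Warsaw, 1932.

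\bibitem{Brau}
K.~Brauner.
Duals of Fr\'echet spaces and a generalization of the Banach--Dieudonn\'e
theorem.
\emph{Duke Mathematical Journal}, 40:845--855, 1973.

\bibitem{DaLi}
W.~J. Davis and J.~Lindenstrauss.
On total nonnorming subspaces.
\emph{Proceedings of the American Mathematical Society}, 31:109--111, 1972.

\bibitem{Koth}
G.~K\"othe.
\emph{Topological Vector Spaces I}.
Springer, Berlin, 1969.

\bibitem{LiTz}
J.~Lindenstrauss and L.~Tzafriri.
\emph{Classical Banach Spaces I}.
Springer, Berlin, 1977.

\bibitem{Mazu}
S.~Mazurkiewicz.
Sur la d\'eriv\'ee faible d'un ensemble de fonctionnelles lin\'eaires.
\emph{Studia Mathematica}, 2:68--71, 1930.

\bibitem{Ostr}
M.~I. Ostrovskii.
Characterizations of Banach spaces which are completions with respect to
total nonnorming subspaces.
\emph{Archiv der Mathematik}, 60:349--358, 1993.

\bibitem{Petu}
Yu.~I. Petunin.
Conjugate Banach spaces containing subspaces of zero characteristic.
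\emph{Doklady Akademii Nauk SSSR}, 154:527--529, 1964.

\bibitem{Smit}
M.~F. Smith.
The Pontrjagin duality theorem in linear spaces.
\emph{Annals of Mathematics}, 56:248--253, 1952.

\end{thebibliography}

\end{document}
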